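\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\RP}{{\mathbb R}_+}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{{\mathbb P}}
\DeclareMathOperator{\trace}{tr}
\newcommand{\1}[1]{{\mathbf 1}\{#1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{{\mathrm d}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\pcD}{\partial\cD}
\newcommand{\taue}{{\tau_{\mathcal E}}}
\newcommand{\dphi}{\partial_\phi}
\newcommand{\pax}{\phi^{\mathrm{ax}}}
\newcommand{\prad}{\phi^{\mathrm{rad}}}
\newcommand{\tB}{\widetilde B}
\newcommand{\gc}{\gamma_{\mathrm c}}

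\begin{document}

\title{Explosion and superdiffusivity in generalized parabolic domains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Menshikov, Mijatovi\'c and Wade showed that a driftless diffusion, obliquely reflected in a generalized parabolic domain, either explodes or obeys a superdiffusive strong law, according to whether the width of the domain is integrable. We give a short, self-contained proof of their theorem in full. One explicit bounded submartingale controls the time and the local time accumulated in any compact set, and all the assertions then follow from It\^o's formula and Doob's inequality.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns a driftless diffusion in an unbounded domain whose cross-section at horizontal position $x$ is a ball of radius $b(x)$, with a reflection that pushes the process towards large $x$. Menshikov, Mijatovi\'c and Wade~\cite[Thm~2.2]{mmw} proved that the process explodes if $B(x) := \int_0^x b(s)\, \ud s$ is bounded, and that otherwise $B$ of the horizontal coordinate grows linearly in time. Normal reflection in such domains had been studied by Pinsky~\cite{pinsky}, and asymptotically normal reflection is treated in~\cite{bmw}. The strong law has since been refined to a central limit theorem~\cite{msw} and to $L^2$ convergence~\cite{mv}. Both refinements take the theorem of~\cite{mmw} as an input, and we know of no proof of it other than the original.

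A planar special case explains the result. Let $(X,Y)$ be Brownian motion in $\{ |y| \leq b(x) \}$, reflected along $(s_0, \mp c_0)$ at $y = \pm b(x)$ for large $x$, and let $L$ be its boundary local time. While $X$ is large, It\^o's formula gives
\begin{equation}
\label{eq:informal}
\ud \bigl( B(X_t) + \gamma Y_t^2 \bigr) = \bigl( \gamma + \tfrac12 b'(X_t) \bigr) \ud t + (s_0 - 2\gamma c_0)\, b(X_t)\, \ud L_t + \ud M_t ,
\end{equation}
with $M$ a local martingale. The local time drops out at $\gamma = s_0/(2c_0)$. If $b' \to 0$, then $b^2 = o(B)$, and one expects $B(X_t) \approx s_0 t/(2c_0)$ for as long as the process lives. For bounded $B$, this forces explosion.

The obstacle to a proof is that the hypotheses are asymptotic. On a compact set the domain may have bottlenecks and the reflection may point backwards, so the terms in~\eqref{eq:informal} have no useful sign there. In~\cite{mmw}, exit times from compact sets are bounded using excursions from the boundary, a Dirichlet problem and the maximum principle (\S 4 of that paper). This bound is fed into four general semimartingale criteria, for transience, explosion, non-explosion and linear growth (\S\S 3 and~5). A further argument gives the behaviour at the explosion time (Appendix~A).

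Our contribution is to replace all of these steps by one explicit function $h$ with values in $(0,1)$, which has strictly positive drift at \emph{every} point of the domain and of its boundary. Then the total time and the total local time accumulated in a compact set have bounded expectation. So the compact set adds only an integrable error to~\eqref{eq:informal}, and the computation above becomes a proof.

Several ingredients come from earlier work. Taking $\gamma$ on either side of $s_0/(2c_0)$, to give the local-time term a sign, is the idea of~\cite{mmw}. The function in~\eqref{eq:informal} is the first-order expansion of the function $B(x + \gamma y^2/b(x))$ used there, and we believe that its critical case also figures in the analysis of local time in~\cite{msw}; we claim no priority for it. Exponentiating a function with no critical points to make it subharmonic is a classical device, familiar from Hopf's barrier and from the weights of Fursikov and Imanuvilov~\cite{fi}. A monotone cut-off, placed where the reflection points forwards, is used in~\cite[\S 2]{mv} to obtain upper bounds on moments.

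\section{Model and main result}
\label{sec:model}

We keep the setting of~\cite{mmw}. Let $d \geq 1$, write $\| \cdot \|$ for the Euclidean norm and $\RP := [0,\infty)$, and for $b : \RP \to \RP$ put
\[
\cD := \{ z = (x,y) \in \RP \times \R^d : \|y\| \leq b(x) \}, \qquad \cD_r := \{ (x,y) \in \cD : x \leq r \} .
\]
Asymptotic statements as $x \to \infty$ about functions on $\cD$ or on $\pcD$ are always meant uniformly in $y$. There are two assumptions on the domain.

\begin{description}
\item[(D$_1$)] The function $b$ is continuous, $b(0)=0$, and $b$ is positive and $C^2$ on $(0,\infty)$. Moreover, $\liminf_{x \to 0} b(x) b'(x) > 0$, and $b''(x)/b'(x)^3$ has a limit in $(-\infty,0]$ as $x \to 0$.
\item[(D$_2$)] Each of $b'$, $b''$ and $b b''$ vanishes at infinity, and $\beta := \limsup_{x \to \infty} x b'(x)/b(x) < 1$.
\end{description}

At a boundary point $z = (x, b(x) u)$, where $x>0$ and $\|u\|=1$, the inward unit normal is
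\begin{equation}
\label{eq:normal}
n(z) = (1 + b'(x)^2)^{-1/2} \, ( b'(x), -u ) .
\end{equation}
By (D$_1$), $b'(x) \to \infty$ as $x \to 0$, so $n$ extends continuously to the origin, with $n(0) = e_x := (1,0)$. The dynamics are specified by symmetric $(d+1) \times (d+1)$ matrices $\Sigma(z)$, $z \in \cD$, and a vector field $\phi : \pcD \to \R^{d+1}$. The axial and inward radial components of $\phi$ are $\pax(z) := \langle \phi(z), e_x \rangle$ and, for $z \neq 0$, $\prad (z) := \langle \phi(z), (0,-u) \rangle$.

\begin{description}
\item[(C)] The function $\Sigma$ is bounded, Lipschitz and uniformly elliptic.
\item[(V)] The field $\phi$ is bounded and $C^2$, and $\inf_{z \in \pcD} \langle \phi(z), n(z) \rangle > 0$.
\item[(A)] For some $\sigma^2, s_0, c_0 \in (0,\infty)$, as $x \to \infty$,
\[ \trace \Sigma - e_x^\top \Sigma e_x \to \sigma^2, \qquad \pax \to s_0, \qquad \prad \to c_0 . \]
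\end{description}

Let $W$ be a Brownian motion in $\R^{d+1}$ with respect to a filtration satisfying the usual conditions. A \emph{solution} started at $z \in \cD$ consists of a stopping time $\taue \in (0,\infty]$ and continuous adapted processes $Z = (X,Y)$ and $L$ on $[0,\taue)$, with $Z$ in $\cD$ and $L$ non-decreasing, such that
\begin{equation}
\label{eq:SDE}
Z_t = z + \int_0^t \Sigma^{1/2}(Z_s)\, \ud W_s + \int_0^t \phi(Z_s)\, \ud L_s, \qquad L_t = \int_0^t \1{Z_s \in \pcD}\, \ud L_s ,
\end{equation}
and $\taue = \lim_{r \to \infty} \sigma_r$. Here $\sigma_r := \inf \{ t \in [0,\taue) : X_t \geq r \}$, with $\inf \emptyset := \infty$. We write $\Pr_z$ and $\Exp_z$ to indicate the starting point. The following is Theorem~2.2 of~\cite{mmw}.

\begin{theorem}
\label{thm:main}
Assume \textup{(D$_1$), (D$_2$), (C), (V)} and \textup{(A)}. Let $B(x) := \int_0^x b(s)\, \ud s$ for $x \in [0,\infty]$, and let $\theta := s_0 \sigma^2/(2c_0)$.
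\begin{enumerate}[label=\textup{(\roman*)}]
\item If $B(\infty) < \infty$, then $\sup_{z \in \cD} \Exp_z \taue < \infty$ and, for each $z \in \cD$,
\[ \lim_{t \uparrow \taue} X_t = \lim_{t \uparrow \taue} L_t = \infty, \quad \Pr_z\text{-a.s.} \]
\item If $B(\infty) = \infty$, then for each $z \in \cD$ we have $\lim_{r \to \infty} \Exp_z \sigma_r / B(r) = 1/\theta$ and, $\Pr_z$-a.s.,
\[
\taue = \infty, \qquad \lim_{t \to \infty} \frac{B(X_t)}{t} = \lim_{t \to \infty} \frac{B(\|Z_t\|)}{t} = \theta, \qquad \lim_{t \to \infty} \frac{s_0 L_t}{X_t} = 1 .
\]
\end{enumerate}
\end{theorem}

\begin{remarks}
(a) The process is constructed, and shown to be unique, in~\cite[Thm~A.1]{mmw}, by localizing the bounded-domain theory of~\cite{ls}. Our proof applies to any solution and does not use that result. In particular, our definition of a solution does not require $X$ to have a limit at $\taue$. The limits in~(i), which \cite{mmw} takes from its Theorem~A.1, are proved below.

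(b) We use neither the Markov property nor the limit conditions on $b''$ in (D$_1$) and (D$_2$). From (C) and (V) we need only that $\Sigma$ is bounded, continuous and positive definite, and that $\phi$ is continuous with $\langle \phi, n \rangle > 0$.
\end{remarks}

The assumptions of Theorem~\ref{thm:main} are in force from now on. Section~\ref{sec:occupation} constructs the function $h$ and bounds the occupation of compact sets. Section~\ref{sec:proof} deduces the theorem.

\section{Occupation of a bounded set by the reflecting diffusion}
\label{sec:occupation}

\subsection{Overview and notation}

The purpose of this section is to prove the following estimate.

\begin{theorem}
\label{thm:occupation}
For $R>0$, let $A_R := \int_{[0,\taue)} \1{X_s \leq R} \, (\ud s + \ud L_s)$. Then $\sup_{z \in \cD} \Exp_z A_R < \infty$.
\end{theorem}

For a function $f$ that is $C^2$ on a neighbourhood of $\cD$, put
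\[
\cG f := \tfrac12 \trace ( \Sigma \nabla^2 f ) \ \text{ and } \ \Gamma f := \langle \nabla f, \Sigma \nabla f \rangle \ \text{ on } \cD, \qquad \dphi f := \langle \phi, \nabla f \rangle \ \text{ on } \pcD .
\]
All three functions are continuous. It\^o's formula for~\eqref{eq:SDE} reads
\begin{equation}
\label{eq:ito}
f(Z_t) = f(z) + \int_0^t \cG f(Z_s)\, \ud s + \int_0^t \dphi f (Z_s)\, \ud L_s + M^f_t, \qquad t < \taue,
\end{equation}
where the local martingale $M^f$ starts at $0$ and has $[M^f]_t = \int_0^t \Gamma f(Z_s)\, \ud s$. Note that $t \wedge \sigma_r < \taue$ for all $t, r \in \RP$. If $r \geq X_0$, then $Z_{t \wedge \sigma_r}$ stays in the compact set $\cD_r$, on which $\Gamma f$ is bounded, and so
\begin{equation}
\label{eq:mean-zero}
\Exp_z M^f_{t \wedge \sigma_r} = 0 .
\end{equation}

Fix $\alpha \in (\max\{\beta,0\},1)$ and let $q := 2\alpha/(1+\alpha) \in (0,1)$. The next lemma is elementary calculus, and is verified in Subsection~\ref{sec:deterministic}.

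\begin{lemma}
\label{lem:growth}
As $x \to \infty$,
\[ B(x) = O(x^{1+\alpha}), \quad b(x)^2 = o(B(x)), \quad b(x)^2 = O(B(x)^q), \quad B(x+b(x)) \sim B(x). \]
\end{lemma}

\subsection{Lyapunov functions}

Since $B''$ is unbounded near $0$, we work with $\tB := B \circ j$, where $j : \R \to (0,\infty)$ is smooth, $j'>0$, and $j(x) = x$ for $x \geq 1$. Thus $\tB$ is $C^2$, $\tB > 0$, $\tB' > 0$, and $\tB = B$ on $[1,\infty)$. Let $\gc := s_0/(2c_0)$, and for $\gamma > 0$ define
\[ F_\gamma (x,y) := \tB(x) + \gamma \|y\|^2 . \]

\begin{lemma}
\label{lem:F}
As $x \to \infty$,
\[
F_\gamma \sim B(x), \qquad \Gamma F_\gamma = O(b(x)^2), \qquad \cG F_\gamma \to \gamma \sigma^2, \qquad \frac{\dphi F_\gamma}{b(x)} \to 2 c_0 (\gc - \gamma) .
\]
\end{lemma}

\begin{proof}
For $x > 1$ we have $\nabla F_\gamma = (b(x), 2\gamma y)$. The first two claims hold because $\|y\|^2 \leq b(x)^2 = o(B(x))$ and $\Sigma$ is bounded. The other two follow from (A) and $b' \to 0$, since
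\[
\cG F_\gamma = \tfrac12 b'(x)\, e_x^\top \Sigma e_x + \gamma ( \trace \Sigma - e_x^\top \Sigma e_x ), \qquad \dphi F_\gamma = b(x) ( \pax - 2 \gamma \prad ) . \qedhere
\]
\end{proof}

The key step is to correct $F_\gamma$ so that the boundary term is positive everywhere and there are no critical points. We do this by adding a large upward step, which is climbed near the origin along the axis, but only far from the origin along the boundary.

\begin{lemma}
\label{lem:Psi}
Let $\gamma \in (0,\gc)$. There exist $K>0$ and a $C^2$ function $\Psi$, positive on $\cD$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)},noitemsep]
\item $\Psi = F_\gamma + K$ for all large $x$.
\item $\dphi \Psi > 0$ everywhere on $\pcD$.
\item $\nabla \Psi \neq 0$ everywhere on $\cD$.
\end{enumerate}
\end{lemma}

\begin{proof}
At the origin, $\dphi F_\gamma = \tB'(0) \langle \phi(0), n(0) \rangle > 0$. By continuity, Lemma~\ref{lem:F} and the assumptions, we can therefore choose $0 < r_1 < 1 < r_2$ so that
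\begin{itemize}[noitemsep]
\item $\dphi F_\gamma > 0$ at all boundary points with $x \notin [r_1,r_2]$;
\item $b'(x) > 0$ for $0 < x \leq r_1$;
\item $\pax > 0$ and $2 \gamma |b'(x)| < 1$ for $x \geq r_2$.
\end{itemize}
Take smooth non-decreasing $\omega_1, \omega_2 : \R \to [0,1]$, where $\omega_1$ rises from $0$ to $1$ on $[r_1/2, r_1]$ and $\omega_2$ does so on $[r_2, 2r_2]$. In particular, $\omega_1 \geq \omega_2$. Define
\[
\eta := \frac{\|y\|^2}{b(x)^2}, \qquad J := \omega_1(x) (1-\eta) + \omega_2(x) \eta, \qquad \Psi := F_\gamma + K J ,
\]
with $J := 0$ for $x \leq 0$. The function $J$ is $C^2$, since it vanishes for $x \leq r_1/2$. It is non-negative on $\cD$ and equals $1$ for $x \geq 2 r_2$. So $\Psi > 0$ on $\cD$ and (a) holds, for any $K>0$.

At a boundary point $(x, b(x)u)$ with $x>0$ we have $\eta = 1$ and $\nabla \eta = - \frac{2}{b(x)} (b'(x), -u)$. Hence $\dphi \eta < 0$, by~\eqref{eq:normal} and (V), and
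\[ \dphi J = \omega_2'(x)\, \pax - \bigl( \omega_1(x) - \omega_2(x) \bigr) \dphi \eta \geq 0 . \]
The inequality is strict on the compact part of $\pcD$ where $x \in [r_1,r_2]$, and $\dphi F_\gamma > 0$ on the rest of $\pcD$. So (b) holds for all large $K$. Fix such a $K$ with $K > \gamma \max_{[r_1,r_2]} b^2$.

It remains to check (c). At the origin, $\nabla \Psi = \tB'(0) e_x \neq 0$. If $x \in [r_1,r_2]$ and $y \neq 0$, then $\nabla_y \Psi = 2 (\gamma - K/b(x)^2) y \neq 0$. Any other point of $\cD$ has the form $(x, b(x) v)$ with $x>0$ and $\|v\| \leq 1$, where $v = 0$ or $x \notin [r_1,r_2]$. Along the curve $x \mapsto (x, b(x) v)$, the value $\eta = \|v\|^2$ is constant, so $J$ is non-decreasing. Therefore
\[ \frac{\ud}{\ud x} \Psi (x, b(x) v) \geq \tB'(x) + 2 \gamma b(x) b'(x) \|v\|^2 . \]
The right-hand side is at least $\tB'(x) > 0$ if $v=0$ or $x < r_1$. It is at least $b(x) (1 - 2\gamma |b'(x)|) > 0$ if $x > r_2$.
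\end{proof}

\subsection{A bounded submartingale}

\begin{proof}[Proof of Theorem~\ref{thm:occupation}]
Take $\Psi$ from Lemma~\ref{lem:Psi}, with $\gamma = \gc/2$, and for $\lambda > 0$ set
\[ h := \exp ( - \lambda / \Psi ) . \]
Then $0 < h < 1$ on $\cD$, and the chain rule gives
\[
\dphi h = \frac{\lambda h}{\Psi^2}\, \dphi \Psi > 0, \qquad
\cG h = \frac{\lambda h}{\Psi^2} \Bigl( \cG \Psi - \frac{\Gamma \Psi}{\Psi} + \frac{\lambda}{2}\, \frac{\Gamma \Psi}{\Psi^2} \Bigr) .
\]
By property (a) and Lemmas~\ref{lem:growth} and~\ref{lem:F}, as $x \to \infty$ we have $\cG \Psi \to \gamma \sigma^2$ and $\Gamma \Psi / \Psi = O(b^2/B) \to 0$. So $\cG \Psi - \Gamma \Psi/\Psi$ is positive outside a compact set, which does not depend on $\lambda$. On that set $\Gamma \Psi / \Psi^2$ has a positive minimum, by (c) and ellipticity. We may thus fix $\lambda$ so large that $\cG h > 0$ on the whole of $\cD$.

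Given $R$, compactness provides $c>0$ with $\cG h \geq c$ on $\cD_R$ and $\dphi h \geq c$ on $\cD_R \cap \pcD$. By~\eqref{eq:ito} and~\eqref{eq:mean-zero}, for every $z \in \cD$ and $r \geq X_0$,
\[
c \Exp_z \int_0^{t \wedge \sigma_r} \1{X_s \leq R} \, (\ud s + \ud L_s) \leq \Exp_z h(Z_{t \wedge \sigma_r}) - h(z) \leq 1 .
\]
Letting $t, r \to \infty$ gives $\Exp_z A_R \leq 1/c$.
\end{proof}

\section{Explosion and the strong law}
\label{sec:proof}

\subsection{Pathwise bounds}

Fix $\eps \in (0,1/2)$ and write
\[
F_\pm := F_{(1 \pm \eps) \gc}, \qquad M^\pm := M^{F_\pm}, \qquad \theta_\pm := (1 \pm 2 \eps) \theta .
\]
Also let $m_t := \int_0^t \1{s < \taue}\, e_x^\top \Sigma^{1/2}(Z_s)\, \ud W_s$. The integrand is bounded, so $m$ is a continuous martingale on all of $\RP$, with $\Exp_z [m]_t = O(t)$.

\begin{lemma}
\label{lem:pathwise}
There is a random variable $\xi \geq 0$, depending on $\eps$, such that $\sup_{z \in \cD} \Exp_z \xi < \infty$ and, $\Pr_z$-a.s., for all $t < \taue$,
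\begin{gather}
F_+(Z_t) \leq F_+(z) + \theta_+ t + M^+_t + \xi, \label{eq:upper} \\
F_-(Z_t) \geq \theta_- t + M^-_t - \xi, \label{eq:lower} \\
| X_t - X_0 - m_t - s_0 L_t | \leq \eps s_0 L_t + \xi . \label{eq:local-time}
\end{gather}
\end{lemma}

\begin{proof}
Recall that $\theta = \gc \sigma^2$. By Lemma~\ref{lem:F} and (A), there is an $R$ such that, for $x > R$,
\[
\cG F_+ \leq \theta_+, \qquad \cG F_- \geq \theta_-, \qquad \dphi F_+ \leq 0 \leq \dphi F_-, \qquad | \pax - s_0 | \leq \eps s_0 .
\]
On the compact set $\cD_R$, these inequalities fail by at most a constant $C$. Applying~\eqref{eq:ito} to $F_+$, to $F_-$ and to the coordinate $x$ gives the three bounds with $\xi := C A_R$. Theorem~\ref{thm:occupation} bounds $\Exp_z \xi$.
\end{proof}

\subsection{Explosion and passage times}

Let $r \geq \max\{1, X_0\}$, and put $C_z := F_+(z) + \Exp_z \xi$. Take expectations in~\eqref{eq:upper} at time $t \wedge \sigma_r$. Since $F_+ \geq \tB(x) > 0$, this gives
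\begin{equation}
\label{eq:mean-upper}
B(r)\, \Pr_z ( \sigma_r \leq t ) \leq \Exp_z \tB (X_{t \wedge \sigma_r}) \leq C_z + \theta_+ \Exp_z [ t \wedge \sigma_r ] .
\end{equation}
Doing the same in~\eqref{eq:lower}, and letting $t \to \infty$, gives
\begin{equation}
\label{eq:mean-lower}
\theta_- \Exp_z \sigma_r \leq \max_{\cD_r} F_- + \Exp_z \xi .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
If $B(\infty) < \infty$, then $F_-$ is bounded on $\cD$, by Lemma~\ref{lem:F}. Letting $r \to \infty$ in~\eqref{eq:mean-lower} shows that $\sup_{z \in \cD} \Exp_z \taue < \infty$.

In particular, $\taue$ and all the $\sigma_r$ are a.s.\ finite. So, on $[0,\taue)$, the process $m$ is bounded and $X$ is not. By~\eqref{eq:local-time}, the non-decreasing process $L$ is unbounded, that is, $L_t \to \infty$ as $t \uparrow \taue$. Using~\eqref{eq:local-time} once more, $X_t \geq (1-\eps) s_0 L_t + m_t - \xi \to \infty$.
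\end{proof}

The same two inequalities give the passage times when $B$ is unbounded.

\begin{proposition}
\label{prop:passage}
Let $B(\infty) = \infty$ and $z \in \cD$. Then $\Pr_z (\taue = \infty) = 1$, $\Exp_z \tB(X_t) \leq C_z + \theta_+ t$ for all $t \in \RP$, and $\Exp_z \sigma_r / B(r) \to 1/\theta$ as $r \to \infty$.
\end{proposition}

\begin{proof}
By~\eqref{eq:mean-upper}, $\Pr_z (\taue \leq t) \leq (C_z + \theta_+ t)/B(r)$ for all large $r$, so $\taue = \infty$ a.s. The bound on $\Exp_z \tB(X_t)$ follows from~\eqref{eq:mean-upper} by Fatou's lemma, as $r \to \infty$.

Next, $\sigma_r < \infty$ a.s., by~\eqref{eq:mean-lower}. Letting $t \to \infty$ in~\eqref{eq:mean-upper} therefore gives $B(r) \leq C_z + \theta_+ \Exp_z \sigma_r$. In~\eqref{eq:mean-lower} we have $\max_{\cD_r} F_- \sim B(r)$, because $F_- \sim B(x)$ and $B$ increases to infinity. So all limit points of $\Exp_z \sigma_r / B(r)$ lie in $[1/\theta_+, 1/\theta_-]$, and $\eps$ is arbitrary.
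\end{proof}

\subsection{The strong law}

To discard the martingale terms in Lemma~\ref{lem:pathwise}, we use a standard fact.

\begin{lemma}
\label{lem:martingale}
Let $M$ be a continuous local martingale with $M_0=0$ and $\Exp [M]_t = O(t^p)$ as $t \to \infty$, where $p>0$. If $a > p/2$, then $M_t = o(t^a)$ a.s.
\end{lemma}

\begin{proof}
Let $S_k := 2^{-2ak} \sup_{t \leq 2^k} M_t^2$. Doob's $L^2$ inequality gives $\Exp S_k = O( 2^{(p-2a)k} )$, which is summable, so $S_k \to 0$ a.s. For $2^{k-1} \leq t \leq 2^k$ we have $t^{-2a} M_t^2 \leq 4^a S_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
After Proposition~\ref{prop:passage}, only the three almost-sure limits remain. Lemmas~\ref{lem:growth} and~\ref{lem:F}, with the positivity of $\tB$, give a constant $C$ such that $\Gamma F_\pm \leq C \tB(x)^q$ on $\cD$. By Jensen's inequality and Proposition~\ref{prop:passage},
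\[
\Exp_z [M^\pm]_t \leq C \int_0^t \bigl( \Exp_z \tB(X_s) \bigr)^q \, \ud s = O(t^{1+q}) .
\]
Since $q<1$, Lemma~\ref{lem:martingale} shows that $M^\pm_t = o(t)$ a.s. Then~\eqref{eq:lower} gives $F_-(Z_t) \to \infty$. Hence $X_t \to \infty$, and $F_\pm (Z_t) \sim B(X_t)$. Dividing~\eqref{eq:upper} and~\eqref{eq:lower} by $t$, we obtain
\[
\theta_- \leq \liminf_{t \to \infty} \frac{B(X_t)}{t} \leq \limsup_{t \to \infty} \frac{B(X_t)}{t} \leq \theta_+, \quad \text{a.s.}
\]
Letting $\eps \to 0$ along a sequence gives $B(X_t)/t \to \theta$ a.s. Since $X_t \leq \|Z_t\| \leq X_t + b(X_t)$, Lemma~\ref{lem:growth} shows that $B(\|Z_t\|)/t \to \theta$ as well.

Finally, $B(X_t) \sim \theta t$ and $B(x) = O(x^{1+\alpha})$ imply $t^{1/(1+\alpha)} = O(X_t)$ a.s. As $1/(1+\alpha) > 1/2$, Lemma~\ref{lem:martingale} yields $m_t = o(X_t)$ a.s. Thus~\eqref{eq:local-time} becomes $| X_t - s_0 L_t | \leq \eps s_0 L_t + o(X_t)$. So all limit points of $s_0 L_t / X_t$ lie in $[(1+\eps)^{-1}, (1-\eps)^{-1}]$, a.s., and we let $\eps \to 0$ once more.
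\end{proof}

\subsection{Deterministic estimates}
\label{sec:deterministic}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
For large $x$ we have $x b'(x) \leq \alpha b(x)$, so $x^{-\alpha} b(x)$ is eventually non-increasing. This gives $b(x) = O(x^\alpha)$, and hence $B(x) = O(x^{1+\alpha})$. For large $x$ it also gives $b \geq b(x)/2$ on $[x/2,x]$, and hence $x b(x) \leq 4 B(x)$. Consequently
\[
\frac{b(x)^2}{B(x)} \leq \frac{4 b(x)}{x} \to 0, \qquad b(x)^{2/q} = b(x)^{1/\alpha}\, b(x) = O( x b(x) ) = O(B(x)) .
\]
Lastly, $|b'| \leq 1$ eventually, so $b \leq 2 b(x)$ on $[x, x+b(x)]$ for large $x$. Thus $0 \leq B(x+b(x)) - B(x) \leq 2 b(x)^2 = o(B(x))$.
\end{proof}

\end{document}
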